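\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\vol{\mathrm{Vol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}
\title{Ehrhart Polynomials of Cyclic Polytopes via a Map of Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu Liu proved that the Ehrhart coefficients of a cyclic polytope with integer parameters are the volumes of its successive projections. We give a short proof that needs no signed decomposition and no evaluation of sums or determinants. If points of $\R^d$ are multiplied as truncated power series, the polytope covers the torus $\R^d/\Z^d$ evenly, and the formula follows.
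\end{abstract}
\maketitle

\section{Introduction}

Given a polytope $P\subset\R^d$ and a positive integer $m$, write $i(P,m)=|mP\cap\Z^d|$. When the vertices of $P$ lie in $\Z^d$, this is a polynomial in $m$, the \textit{Ehrhart polynomial} of $P$. This note concerns a family for which every coefficient of that polynomial is a volume.

\begin{defn}
The {\bf moment curve} is $\nu_d(t)=(t,t^2,\dots,t^d)$. For a finite set $T\subset\R$ with $|T|>d$, the {\bf cyclic polytope} $C_d(T)$ is the convex hull of $\nu_d(T)$. By convention, $C_0(T)$ is a single lattice point and has volume $1$.
\end{defn}

Beck, De Loera, Develin, Pfeifle and Stanley \cite[Conjecture 1.5]{conj} conjectured the following formula and verified it in the plane. Liu \cite[Theorem 1.2]{cyclic} proved it in general.

\begin{thm}[Liu]\label{main}
Let $d\ge1$, and let $T\subset\Z$ be finite with $|T|>d$. For every positive integer $m$,
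$$i(C_d(T),m)=\vol(mC_d(T))+i(C_{d-1}(T),m).$$
Consequently $i(C_d(T),m)=\sum_{k=0}^d\vol_k(C_k(T))\,m^k$, where $\vol_k$ is $k$-dimensional volume.
\end{thm}

Liu removes the lower boundary, triangulates, and writes each half-open simplex as a signed sum of $d!$ regions. She counts the lattice points in each region by a nested sum, and identifies the alternating total with a Vandermonde product. Her extensions to larger classes of polytopes \cite{face,note,higher} also rest on signed decompositions, together with identities for determinants and power sums. The recent work of Konoike \cite{konoike} takes Theorem \ref{main} as an input.

We keep the removal of the lower boundary and the triangulation, which come from \cite{conj,cyclic}, and replace the rest by one observation. Multiply points of $\R^d$ as truncated power series. Then a cyclic simplex is the image of a box whose opposite faces are identified by multiplication by lattice points. It therefore covers the quotient torus a constant number of times, and this forces its lattice point count to equal its volume. We quote two textbook facts: polytopes can be triangulated without new vertices, and maps of closed oriented manifolds have a degree.

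Several ingredients are known. The group we use is the additive group of truncated big Witt vectors, although no theory of these is needed. Lemma \ref{box} is the classical interlacing correspondence of Markov and Krein (see \cite{kerov}), and interlacing polynomials are related to lattice points of cyclic polytopes in \cite{yatsyna,CY}. For ordinary translations, multiple tilings are known to give equality of discrete and continuous volume \cite{BCRT}, and the passage to half-open tiles appears in \cite{chan}. As far as we know, the even covering (Proposition \ref{simplex} and Theorem \ref{cover}) and its use here are new.

\section{Statements and Proofs}

Fix $d$ and $T$ as in Theorem \ref{main}, and put $P=C_d(T)$ and $e=(0,\dots,0,1)$. Let $\pi:\R^d\to\R^{d-1}$ drop the last coordinate, so that $\pi(P)=C_{d-1}(T)$. We refine the lattice rather than dilate the polytope: with $\Lambda_m=\frac1m\Z^d$, we have $i(P,m)=|P\cap\Lambda_m|$.

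Any $d+1$ points of the moment curve are affinely independent, since a nonzero polynomial of degree at most $d$ has at most $d$ roots. If $U\subset T$ has $d$ elements and $\prod_{u\in U}(t-u)=t^d+c_{d-1}t^{d-1}+\dots+c_0$, then the hyperplane through $\nu_d(U)$ is
\begin{equation}\label{hyp}
x_d+c_{d-1}x_{d-1}+\dots+c_1x_1+c_0=0,\qquad c_0,\dots,c_{d-1}\in\Z.
\end{equation}

\begin{defn}
As in \cite{cyclic}, let $\Omega(P)$ be what remains of $P$ when the lowest point of each fibre $P\cap\pi^{-1}(y)$, $y\in\pi(P)$, is deleted.
\end{defn}

Each deleted point lies on a facet of $P$, hence on a hyperplane \eqref{hyp}. So it belongs to $\Lambda_m$ exactly when its projection belongs to $\frac1m\Z^{d-1}$. This gives
\begin{equation}\label{reduce}
i(C_d(T),m)=|\Omega(P)\cap\Lambda_m|+i(C_{d-1}(T),m),
\end{equation}
and it remains to count $\Omega(P)\cap\Lambda_m$. We will do so one coset at a time, for the following group.

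\begin{defn}
Identify $x\in\R^d$ with the element $1+x_1z+\dots+x_dz^d$ of the ring $\R[z]/(z^{d+1})$. Multiplication in this ring makes $\R^d$ an abelian Lie group $G$, with product
\begin{equation}\label{prod}
(x*y)_k=x_k+y_k+\sum_{0<i<k}x_iy_{k-i}.
\end{equation}
The lattice points form a discrete subgroup $H$, because an integer power series with constant term $1$ has an integer inverse. A {\it coset} always means a set $H*x$.
\end{defn}

This identification respects affine combinations, and under it
$$\nu_d(t)=\frac1{1-tz}.$$

\begin{lem}\label{group}\
\begin{itemize}
\item[(i)] Every coset has exactly one point in $[0,1)^d$.
\item[(ii)] $\Lambda_m$ is the union of exactly $m^d$ cosets.
\item[(iii)] If $\xi$ is a coset and $\varepsilon\in\R$, then the translate $\xi-\varepsilon e$ is a coset.
\end{itemize}
\end{lem}

\begin{proof}
Given $x$, formula \eqref{prod} shows that the conditions $(h*x)_k\in[0,1)$ determine the integers $h_1,\dots,h_d$ one after another. This is (i). The same formula gives $H*\Lambda_m\subset\Lambda_m$, and $[0,1)^d$ contains $m^d$ points of $\Lambda_m$, so (ii) follows from (i). For (iii), it gives $h*(x-\varepsilon e)=h*x-\varepsilon e$.
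\end{proof}

By (i), the connected Lie group $G/H$ is compact. It is thus a closed orientable $d$-manifold (in fact a torus), and the quotient map $q:G\to G/H$ is a local homeomorphism.

Now let $S=\{s_0<\dots<s_d\}\subset\Z$. We parametrize the simplex $C_d(S)$ by the box $B=[s_0,s_1]\times\dots\times[s_{d-1},s_d]$, using the map
$$f:B\to G,\qquad f(r)=\frac{(1-r_1z)\cdots(1-r_dz)}{(1-s_0z)(1-s_1z)\cdots(1-s_dz)}.$$

\begin{lem}\label{box}
The map $f$ takes the interior of $B$ homeomorphically onto the interior of $C_d(S)$, and takes $\partial B$ into $\partial C_d(S)$.
\end{lem}

\begin{proof}
Write $x\in\R^d$ in barycentric coordinates as $x=\sum_j\lambda_j/(1-s_jz)$, with $\sum_j\lambda_j=1$, and set
$$Q_x(t)=\sum_{j=0}^d\lambda_j\prod_{k\ne j}(t-s_k).$$
Clearing denominators gives $x\prod_j(1-s_jz)=z^dQ_x(1/z)$ in $\R[z]/(z^{d+1})$. Hence $x\mapsto Q_x$ is a homeomorphism onto the space of monic polynomials of degree $d$, and $x=f(r)$ if and only if $Q_x(t)=\prod_i(t-r_i)$.

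Evaluation at $s_j$ shows that $\lambda_j$ has the sign of $(-1)^{d-j}Q_x(s_j)$. So all the $\lambda_j$ are positive if and only if $Q_x$ has one root $r_i$ in each open interval $(s_{i-1},s_i)$. These simple roots depend continuously on $x$, which proves the first claim. By continuity, $f(B)\subset C_d(S)$. If $r\in\partial B$, then some $r_i$ equals some $s_j$, and so $\lambda_j=0$ at $f(r)$.
\end{proof}

We recall the basic property of the degree \cite[Chapter VIII, \S4]{dold}. A continuous map $\varphi:Y\to X$ of closed connected oriented $d$-manifolds has a degree $\deg\varphi\in\Z$. If $\xi\in X$ and $\varphi$ is a local homeomorphism at every point of $\varphi^{-1}(\xi)$, then $\deg\varphi$ is the number of these points at which $\varphi$ preserves orientation, minus the number at which it reverses orientation.

\begin{prop}\label{simplex}
All cosets disjoint from $\partial C_d(S)$ have the same number of points in $C_d(S)$.
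\end{prop}

\begin{proof}
Changing $r_i$ from $s_{i-1}$ to $s_i$ multiplies $f(r)$ by $(1-s_iz)/(1-s_{i-1}z)$, which lies in $H$. So $q\circ f$ induces a continuous map $\varphi:Y\to G/H$, where $Y$ is the torus obtained by gluing opposite faces of $B$.

By Lemma \ref{box}, $\varphi$ is a local homeomorphism on the interior of $B$. This interior is connected, so $\varphi$ either preserves orientation throughout it or reverses orientation throughout it. If a coset $\xi$ is disjoint from $\partial C_d(S)$, then by the same lemma $\varphi^{-1}(\xi)$ lies in the interior of $B$, and $f$ maps it bijectively onto $\xi\cap C_d(S)$. Hence $|\xi\cap C_d(S)|=|\deg\varphi|$.
\end{proof}

Passing to $\Omega(P)$ removes the restriction on the coset.

\begin{thm}\label{cover}
Every coset has the same number $N$ of points in $\Omega(P)$.
\end{thm}

\begin{proof}
Triangulate $P$ without new vertices \cite[Chapter 3]{BR}. The simplices have the form $C_d(S)$ with $S\subset T$. By Proposition \ref{simplex}, all cosets that avoid the boundaries of these simplices have the same number $N$ of points in $P$.

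Let $\xi$ be an arbitrary coset. It is closed and discrete, so only finitely many of its points lie within distance $1$ of $P$. Choose $\varepsilon\in(0,1)$ so small that, for each such point $x$,
\begin{itemize}
\item[a)] $x-\varepsilon e$ lies on none of the hyperplanes \eqref{hyp};
\item[b)] $x-\varepsilon e\in P$ if and only if $x\in\Omega(P)$.
\end{itemize}
We can arrange a) because none of these finitely many hyperplanes is parallel to $e$, and b) by the definition of $\Omega(P)$. The other points of $\xi$ stay outside $P$ when shifted. By a) and Lemma \ref{group}(iii), $\xi-\varepsilon e$ is a coset avoiding the boundaries of the simplices. By b),
$$|\xi\cap\Omega(P)|=|(\xi-\varepsilon e)\cap P|=N.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{cover} and Lemma \ref{group}(ii) give
$$|\Omega(P)\cap\Lambda_m|=Nm^d\qquad\text{for all } m\ge1.$$
The set $\Omega(P)$ lies between $P$ and its interior, so dividing by $m^d$ and letting $m\to\infty$ shows that $N=\vol(P)$. Now \eqref{reduce} is the first formula of the theorem. Applying it in dimensions $d,d-1,\dots,1$ gives the second.
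\end{proof}

\section{Examples and Question}

The examples below only illustrate the proof. In the first two, $P=C_2(\{0,1,2\})$ is the triangle of area $1$ with vertices $(0,0)$, $(1,1)$ and $(2,4)$.

\begin{ex}[The gluing]
Here $B=[0,1]\times[1,2]$ and
$$f(r_1,r_2)=(3-r_1-r_2,\ 7-3r_1-3r_2+r_1r_2).$$
Three corners of $B$ go to the vertices of $P$, and the fourth goes to the midpoint $(1,2)$ of the upper edge. Multiplication by $1-z$ is the map $(x_1,x_2)\mapsto(x_1-1,\,x_2-x_1)$. It carries the lower right edge onto the left half of the upper edge. Multiplication by $(1-2z)/(1-z)$ is the map $(x_1,x_2)\mapsto(x_1-1,\,x_2-x_1-1)$. It carries the right half of the upper edge onto the lower left edge. These two maps glue the triangle into a torus.
\end{ex}

\begin{ex}[The cosets]
The coset of $(a,b)$ is $\{(a+k,\,b+ak+l): k,l\in\Z\}$. The set $\Omega(P)\cap\Lambda_2$ consists of
$$(1,2),\qquad(1,\tfrac32),\qquad(\tfrac12,1),\qquad(\tfrac32,3).$$
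These lie in the cosets of $(0,0)$, $(0,\frac12)$, $(\frac12,0)$ and $(\frac12,\frac12)$ respectively, one in each, as Theorem \ref{cover} requires. Ordinary addition would not work: $(\frac12,\frac14)+\Z^2$ misses $P$, while $(\frac12,\frac34)+\Z^2$ has two points in its interior.
\end{ex}

\begin{ex}
The simplex $C_3(\{1,2,3,4\})$ has volume $2$, so its half-open part contains two points of every coset. For the coset $H$ itself, these are $(2,5,15)$ and $(3,10,36)$. The projections to the plane and to the line have volumes $4$ and $3$, and we recover the polynomial $2m^3+4m^2+3m+1$ computed in \cite{cyclic}.
\end{ex}

The volume formula also holds for the lattice-face polytopes of \cite{face,note}. Our argument is specific to the moment curve and does not cover them, which leaves the following.

\begin{ques}
Let $P\subset\R^d$ be a lattice-face polytope. Is there a group of unimodular affine maps that acts simply transitively on $\Z^d$, and whose orbits in $\R^d$ all meet $\Omega(P)$ in the same number of points?
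\end{ques}

\end{document}
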